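\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, mathtools, fullpage}
\usepackage{hyperref}

\newenvironment{smatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\stbt}[4]{\begin{smatrix}#1 & #2 \\ #3 & #4\end{smatrix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
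\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Af}{\mathbf{A}_{\mathrm{f}}}
\newcommand{\Pif}{\Pi_{\mathrm{f}}}
\newcommand{\NSi}{N_{\mathrm{Si}}}
\newcommand{\NKl}{N_{\mathrm{Kl}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\uPhi}{\underline{\Phi}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\wZ}{\widetilde{Z}}

\title{A short proof of the universality of the $\GSp_4$ Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

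\begin{document}

\begin{abstract}
 Loeffler and Zerbes have shown that the Euler system classes attached to a cohomological automorphic representation of $\GSp_4$ are multiples of a single class, the scalars being local zeta integrals. Their proof combines several theorems of Gan--Gross--Prasad type with the classification of representations of $\GSp_4$ over a local field. We give a direct argument instead, which uses the mirabolic filtration and Casselman's temperedness criterion to reduce the problem to the uniqueness of Whittaker functionals. The same argument shows that the classes vanish when a local component is non-generic, with no hypothesis on the central character.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The Euler system for $\GSp_4$ of Loeffler, Skinner and Zerbes \cite{LSZ} takes as input a choice of test data at every prime. In \cite{LZ}, Loeffler and Zerbes proved that this choice only rescales the resulting cohomology class, and they identified the scalar. Their theorem rests on a local multiplicity-one statement involving principal series representations which may be reducible.

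The aim of this note is to give a short proof of the theorem. The local statement comes from a single calculation (Proposition~\ref{prop:key}), which is insensitive to the type of the $\GSp_4$-representation, to its central character, and to the reducibility of the principal series.

\subsection{Main results}\label{ss:results}

Fix integers $r_1 \ge r_2 \ge 0$, $0 \le q \le r_2$ and $0 \le r \le r_1 - r_2$, and put
\[ (t_1, t_2) = (r_1 - q - r,\ r_2 - q + r). \]
Let $\cS_{(0)}(\Af^4)$ be the space of Schwartz functions on $\Af^2 \times \Af^2$ which vanish on $\{0\} \times \Af^2$ if $t_1 = 0$, and on $\Af^2 \times \{0\}$ if $t_2 = 0$. For $q < r_2$ this is the whole Schwartz space.

Let $\Pi$ be a non-CAP cuspidal automorphic representation of $\GSp_4/\QQ$, with $\Pi_\infty$ in the discrete series of weight $(r_1 + 3, r_2 + 3)$, and let $V_\Pi$ be its $p$-adic Galois representation. Given $\uPhi \in \cS_{(0)}(\Af^4)$ and an element $\xi$ of the Hecke algebra, \cite{LSZ} constructs a motivic cohomology class $\LE^{[q,r]}(\uPhi \otimes \xi)$. A modular parametrisation, which amounts to a vector in $\Pif$, sends this class to $H^1(\QQ, V_\Pi^*(-q))$. Let $\uchi = (\chi_1, \chi_2)$ be Dirichlet characters such that $\chi_1\chi_2$ is the central character of $\Pi$.

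\begin{introtheorem}[Theorem~\ref{thm:universal}]\label{thm:A}
 Suppose that every $\Pi_\ell$ is generic. There is a unique class $z^{[\Pi,q,r]}_{\can}(\uchi) \in H^1(\QQ, V_\Pi^*(-q))$ such that the parametrisation attached to a Whittaker function $w$ sends $\LE^{[q,r]}(\uPhi \otimes \xi)$ to
 \[ \wZ(\xi \cdot w, \uPhi) \cdot z^{[\Pi,q,r]}_{\can}(\uchi), \]
 for all $w$, all $\xi$, and all $\uPhi \in \cS_{(0)}(\Af^4)$ on which $\Zhat^\times \times \Zhat^\times$ acts by $\uchi^{-1}$. Here $\wZ$ is the product of the normalised local zeta integrals.
\end{introtheorem}

This is Theorem A of \cite{LZ}, in its precise form \cite[Theorem 3.6.4]{LZ}, which includes the case $q = r_2$. Our proof also gives the following.

\begin{introtheorem}[Theorem~\ref{thm:nongeneric}]\label{thm:B}
 If some $\Pi_\ell$ is non-generic, then every $\LE^{[q,r]}(\uPhi \otimes \xi)$ has zero image in the $\Pif^\vee$-isotypic part of \'etale cohomology.
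\end{introtheorem}

In \cite{LZ} this is proved when the central character is a square, and the general case is stated as an expectation. (We do not discuss the reciprocity law, which is formulated in \cite{LZ} and proved in \cite{LZ26}.)

Both results come from the inequality
\begin{equation}\label{eq:intro}
 \dim \Hom_{H}\big(\pi \otimes (I_1 \boxtimes I_2), \CC\big) \le \dim \Hom_N(\pi, \psi).
\end{equation}
Here $\pi$ is a tempered representation of $\GSp_4$ over a local field, $H = \GL_2 \times_{\GL_1} \GL_2$, the $I_i$ are suitable principal series of $\GL_2$, and the right-hand side counts Whittaker functionals. The proof of multiplicity one in \cite[Theorem 2.3.3]{LZ}, which is the only one we know of for arbitrary central characters, has three cases. For irreducible $I_i$ it quotes Prasad \cite{Pra} and Emory--Takeda \cite{ET}. For square central characters it quotes M\oe glin--Waldspurger \cite{MW}. The remaining case uses the theory of subregular poles \cite{RW18, Loe} and runs through the Sally--Tadi\'c classification \cite{ST}. Our proof of \eqref{eq:intro} uses only the standard facts listed in \S\ref{ss:standard}.

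The tools are not new. The mirabolic filtration of Gelfand--Kazhdan and Bernstein--Zelevinsky is the usual route to local functional equations, where it gives uniqueness outside a finite set of parameters; see \cite{JPSS, Sou}. It was applied to $\GSp_4$ by Roberts and Schmidt \cite[\S 2.5]{RS07}, \cite[\S 3]{RS16}. R\"osner and Weissauer \cite{RW18} use it to determine, type by type, the spaces in Proposition~\ref{prop:key} with $\tau$ one-dimensional. The principle that inequalities between exponents reduce a multiplicity for induced representations to a simpler one is that of \cite[\S 1.3]{MW}. Our observation is that here the exceptional parameters are controlled by two numbers, and that after possibly exchanging the two factors of $H$, Casselman's criterion excludes both.

\begin{remark}
 We share three inputs with \cite{LZ}: the construction of the classes in \cite{LSZ}, the temperedness of the $\Pi_\ell$, and the definition of $\wZ$ in \cite{LPSZ}. The last of these relies on the computation of $L$-factors in \cite{RW18, RW25}. It is needed to state Theorem~\ref{thm:A}, and it supplies one non-zero functional; it plays no part in the proof of \eqref{eq:intro}.
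\end{remark}

\subsection{Notation and conventions}

\begin{itemize}
 \item $G = \GSp_4$ is defined by the antidiagonal form with entries $(1, 1, -1, -1)$, and $\nu$ is its multiplier. We write $N$, $\NSi$ and $\NKl$ for the unipotent radicals of the standard Borel, Siegel and Klingen parabolics.

 \item $H = \{(h_1, h_2) \in \GL_2 \times \GL_2 : \det h_1 = \det h_2\}$ is embedded in $G$ with $h_1$ acting on the first and last coordinates and $h_2$ on the middle two. We put $\det h = \det h_1 = \nu(h)$.

 \item $B_2 \supset N_2$ are the upper-triangular and upper unipotent subgroups of $\GL_2$, and $\delta\stbt{a}{b}{0}{d} = |a/d|$. The mirabolic group $P_n = \GL_{n-1} \ltimes U_n$ consists of the matrices in $\GL_n$ with last row $(0, \dots, 0, 1)$.

 \item Representations of local and finite adelic groups are smooth, but need not be admissible. We write $V_{R, \theta}$ for the largest quotient of $V$ on which $R$ acts by the character $\theta$, and $V_R$ if $\theta = 1$. Neither this nor compact induction, written $\ind$, is normalised.

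 \item Dirichlet characters are viewed as finite-order id\`ele class characters, and $\|\cdot\|$ is the norm on $\Af^\times$. Haar measures give volume 1 to the integral points.
\end{itemize}

\section{Uniqueness of local periods}

Until \S\ref{ss:adelic} we work over a finite extension $F$ of $\Ql$, with uniformiser $\varpi$ and a non-trivial additive character $\psi$, and we identify algebraic groups with their $F$-points. We extend $\psi$ to $N$ by $\psi(n) = \psi(n_{12} + n_{23})$. Let $\pi$ be an irreducible complex representation of $G$.

\subsection{Local theory: standard facts}\label{ss:standard}

\subsubsection*{Whittaker functionals}
We have $\dim \pi_{N, \psi} \le 1$ \cite{Rod}. If equality holds, $\pi$ is \emph{generic}, and $\cW(\pi)$ denotes its Whittaker model.

\subsubsection*{Frobenius reciprocity}
Let $(R, R')$ be one of $(\GL_2, B_2)$, $(\GL_2, P_2)$ and $(P_2, N_2)$. For representations $V$ of $R$ and $V'$ of $R'$, and a character $\eta$ of $R$, we have \cite[2.29]{BZ76}
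\begin{equation}\label{eq:frob}
 \Hom_R\big((\ind_{R'}^R V') \otimes V, \eta\big) = \Hom_{R'}(V' \otimes V, \eta\delta).
\end{equation}

\subsubsection*{The mirabolic sequence}
Let $\theta$ be a non-trivial character of $U_n$ depending only on the $(n-1, n)$ entry. For any representation $V$ of $P_n$, Fourier expansion along $U_n$ gives an exact sequence \cite[\S 5]{BZ76}, \cite[\S 3.2]{BZ77}
\begin{equation}\label{eq:BZ}
 0 \to \ind_{P_{n-1}U_n}^{P_n} (V_{U_n, \theta}) \to V \to V_{U_n} \to 0.
\end{equation}
The restriction of the first term to $\GL_{n-1}$ is $\ind_{P_{n-1}}^{\GL_{n-1}} (V_{U_n, \theta})$.

\subsubsection*{Principal series of $\GL_2$}
By a \emph{principal series with parameter $e \in \mathbf{R}$} we mean a representation
\[ I = \ind_{B_2}^{\GL_2}(\delta\mu^{-1}), \qquad \text{where $\mu$ is a character with } \left|\mu\stbt{a}{b}{0}{d}\right| = |a/d|^{e}. \]
With this convention, \eqref{eq:frob} reads
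\begin{equation}\label{eq:frobI}
 \Hom_{\GL_2}(V \otimes I, \eta) = \Hom_{B_2}(V, \eta\mu).
\end{equation}
Whether or not $I$ is irreducible, $I_{N_2, \psi^{-1}}$ is one-dimensional, and $I_{N_2}$ is two-dimensional, with the eigenvalues of $\diag(\varpi, 1)$ having absolute values $|\varpi|^{e}$ and $|\varpi|^{1-e}$ \cite[\S 4.5]{Bum}.

\subsubsection*{Exponents}
The element $\gamma = \diag(\varpi, \varpi, 1, 1)$ is central in the Siegel Levi subgroup. Since the Jacquet module $\pi_{\NSi}$ has finite length, $\gamma$ satisfies a polynomial equation on it. In particular, passing to a quotient of $\pi_{\NSi}$ creates no new eigenvalues of $\gamma$.

\begin{definition}
 A real number $e$ is a \emph{Siegel exponent} of $\pi$ if $\gamma$ has an eigenvalue of absolute value $|\varpi|^e$ on $\pi_{\NSi}$.
\end{definition}

\begin{lemma}\label{lem:exponents}
 If $\pi$ is tempered, its Siegel exponents are $\ge \tfrac32$. If $\pi$ is tempered and unramified, they all equal $\tfrac32$.
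\end{lemma}

\begin{proof}
 Conjugation by $\gamma$ multiplies $\NSi \cong F^3$ by $\varpi$, so normalising the Jacquet module divides the eigenvalues of $\gamma$ by $|\varpi|^{3/2}$. For tempered $\pi$, Casselman's criterion \cite[Proposition III.2.2]{Wal} says that the normalised eigenvalues have absolute value $\le 1$. An unramified tempered $\pi$ occurs in the normalised induction of a unitary character of the diagonal torus. By the geometric lemma \cite[2.12]{BZ77}, the normalised eigenvalues are then values of Weyl conjugates of this character.
\end{proof}

\subsection{Local multiplicity one for principal series}

\begin{proposition}\label{prop:key}
 Let $I_1, I_2$ be principal series with parameters $e_1, e_2$, and let $\tau$ be a quotient of $I_2$. If neither $e_1 + e_2$ nor $1 + e_1 - e_2$ is a Siegel exponent of $\pi$, then there is an injection
 \[ \Hom_H\big(\pi \otimes (I_1 \boxtimes \tau), \CC\big) \hookrightarrow \big(\pi_{N, \psi} \otimes \tau_{N_2, \psi^{-1}}\big)^*. \]
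\end{proposition}

\begin{proof}
 Let $\mu_i$ be the character defining $I_i$, and let $H_+ = \{h \in H : h_1 \in B_2\}$. Applying \eqref{eq:frobI} to $V = (\pi \otimes \tau)_{1 \times \SL_2}$ identifies the left-hand side with $\Hom_{H_+}(\pi \otimes \tau, \mu_1)$. The group $H_+$ contains $N_0 = N_2 \times 1$, which is the centre of $\NKl$, and the image of the embedding
 \[ j : \GL_2 \to H, \qquad j(g) = \big(\diag(\det g, 1),\ g\big) = \begin{smatrix} \det g \\ & g \\ && 1 \end{smatrix}. \]
 From now on $\GL_2$ acts on $\pi$ through $j$; note that $j(\diag(\varpi, 1)) = \gamma$ and $j(N_2) \NKl = N$. Our space embeds in
 \[ \Hom_{\GL_2}(\pi_{N_0} \otimes \tau, \eta), \qquad \text{where } \eta(g) = \mu_1(\diag(\det g, 1)), \quad |\eta| = |\det|^{e_1}. \]

 Taking the lower right $3 \times 3$ block identifies $j(\GL_2)\NKl / N_0$ with $P_3$, and $\NKl / N_0$ with $U_3$. Put $M = \pi_{\NKl, \psi}$. This is a representation of $P_2$, and $M_{N_2, \psi} = \pi_{N, \psi}$. So \eqref{eq:BZ}, for $n = 3$ and $n = 2$, gives exact sequences
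 \[
  0 \to \ind_{P_2}^{\GL_2} M \to \pi_{N_0} \to \pi_{\NKl} \to 0,
  \qquad
  0 \to \ind_{N_2}^{P_2} \pi_{N, \psi} \to M \to M_{N_2} \to 0.
 \]
 Restricting functionals to the two subrepresentations and using \eqref{eq:frob}, we obtain maps
 \[
  \Hom_{\GL_2}(\pi_{N_0} \otimes \tau, \eta) \longrightarrow
  \Hom_{P_2}(M \otimes \tau, \eta\delta) \longrightarrow
  \Hom_{N_2}(\pi_{N, \psi} \otimes \tau, \CC) = \big(\pi_{N, \psi} \otimes \tau_{N_2, \psi^{-1}}\big)^*.
 \]
 We show that both are injective.

 The kernel of the first map is $\Hom_{\GL_2}(\pi_{\NKl} \otimes \tau, \eta)$. Since $\tau$ is a quotient of $I_2$, \eqref{eq:frobI} embeds this in $\Hom_{B_2}(\pi_{\NKl}, \eta\mu_2)$. An element of the latter space is a functional on $\pi$ which is invariant under $N \supset \NSi$, and which $\gamma$ multiplies by a scalar of absolute value $|\varpi|^{e_1 + e_2}$. It is zero, because $e_1 + e_2$ is not a Siegel exponent.

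 The kernel of the second map is $\Hom_{P_2}(M_{N_2} \otimes \tau, \eta\delta)$, and its elements factor through $M_{N_2} \otimes \tau_{N_2}$. The group $N$ acts on $M_{N_2}$ by $n \mapsto \psi(n_{12})$, which is trivial on $\NSi$. Hence $M_{N_2} \otimes \tau_{N_2}$ is a quotient of $\pi_{\NSi} \otimes (I_2)_{N_2}$. If the kernel were non-zero, comparing eigenvalues of $\diag(\varpi, 1)$ would give a Siegel exponent $e$ with
 \[ 1 + e_1 = e + e_2 \qquad \text{or} \qquad 1 + e_1 = e + (1 - e_2). \]
 Both are excluded by hypothesis.
\end{proof}

The permutation matrix of $(12)(34)$ lies in $G$ and conjugates $(h_1, h_2)$ to $(h_2, h_1)$. So we are free to exchange the two factors of $H$.

\begin{corollary}\label{cor:bound}
 If $\pi$ is tempered and $e_1 + e_2$ is not a Siegel exponent of $\pi$ (for instance, if $e_1 + e_2 < \tfrac32$), then
 \[ \dim \Hom_H\big(\pi \otimes (I_1 \boxtimes I_2), \CC\big) \le \dim \pi_{N, \psi}. \]
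\end{corollary}

\begin{proof}
 Exchanging the factors if necessary, we may assume $e_1 \le e_2$. Then $1 + e_1 - e_2 \le 1$ is not a Siegel exponent either, by Lemma~\ref{lem:exponents}. Apply Proposition~\ref{prop:key} with $\tau = I_2$.
\end{proof}

\subsection{Schwartz functions and zeta integrals}\label{ss:zeta}

Let $\cS$ be the Schwartz space of $F^2$, with $(g\Phi)(x) = \Phi(xg)$ for $g \in \GL_2$, and let $\cS_0 = \{\Phi \in \cS : \Phi(0) = 0\}$. For $X$ one of $\cS$, $\cS_0$ and $\cS/\cS_0$, write $X(\chi, s)$ for the largest quotient of $X \otimes |\det|^s$ on which the centre $F^\times$ of $\GL_2$ acts by $\chi^{-1}$. The following is well known; compare \cite[Proposition 3.3]{Loe}.

\begin{lemma}\label{lem:schwartz}
 Let $\chi$ be unitary. Then $\cS_0(\chi, s)$ is a principal series with parameter $1 - \Re s$. If $\Re s \ne 1$, then $\cS(\chi, s)$ is a principal series with parameter $\Re s$.
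\end{lemma}

\begin{proof}
 The stabiliser of $(0, 1)$ is $P_2$, so $\cS_0 \otimes |\det|^s = \ind_{P_2}^{\GL_2} |\det|^s$. As $B_2 = P_2 \times F^\times$, the quotient $\cS_0(\chi, s)$ is induced from the character $\stbt{a}{b}{0}{d} \mapsto \chi(d)^{-1} |a/d|^s$ of $B_2$.

 Let $\cS' \subset \cS$ consist of the functions with integral zero. The central element $\varpi$ acts on the line $(\cS/\cS') \otimes |\det|^s$ by $|\varpi|^{2s - 2} \ne \chi(\varpi)^{-1}$. By the snake lemma for the operator $\varpi - \chi(\varpi)^{-1}$, we may therefore compute $\cS(\chi, s)$ using $\cS'$ in place of $\cS$. The symplectic Fourier transform maps $\cS'$ bijectively to $\cS_0$, and satisfies $\widehat{g\Phi}(x) = |\det g|^{-1} \widehat{\Phi}(xg/\det g)$. Hence $\cS' \otimes |\det|^s$ is compactly induced from the character $|\det|^{s-1}$ of the group $\stbt{1}{*}{0}{*}$. As before, it follows that $\cS(\chi, s)$ is induced from $\stbt{a}{b}{0}{d} \mapsto \chi(a)^{-1} |a/d|^{1-s}$.
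\end{proof}

Fix $s_1, s_2 \in \CC$, and unitary characters $\chi_1, \chi_2$ whose product is the central character of $\pi$. The group $\Gamma = H \times \GL_1 \times \GL_1$ acts on $\pi \otimes \cS \otimes \cS$, with $(h, a_1, a_2)$ acting as $h \otimes a_1 h_1 \otimes a_2 h_2$. Define a character of $\Gamma$ by
\[ \kappa(h, a_1, a_2) = |\det h|^{-s_1 - s_2} \prod_{i = 1, 2} \chi_i(a_i)^{-1} |a_i|^{-2s_i}. \]
For $X_1, X_2$ as above, we put $C(X_1, X_2) = (\pi \otimes X_1 \otimes X_2)_{\Gamma, \kappa}$. This is right exact in each variable, and
\begin{equation}\label{eq:dual}
 C(X_1, X_2)^* = \Hom_H\Big(\pi \otimes \big(X_1(\chi_1, s_1) \boxtimes X_2(\chi_2, s_2)\big), \CC\Big).
\end{equation}

For generic $\pi$, an element of $C(\cS, \cS)^*$ is provided by the zeta integral of \cite[\S 8.2]{LPSZ}. Written out in terms of $w \in \cW(\pi)$ and $\uPhi = \Phi_1 \otimes \Phi_2$, it is
\begin{equation}\label{eq:zeta}
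 \begin{aligned}
  Z(w, \uPhi) &= \int_{(N_2 \times N_2) \backslash H} w(h)\, \Phi_1\big((0, 1)h_1\big)\, J(h_2, \Phi_2)\, |\det h|^{s_1 + s_2}\, \mathrm{d}h, \\
  J(g, \Phi) &= \int_{F^\times} \Big( \int_F \Phi\big((-a, -ax)g\big) \psi(x)\, \mathrm{d}x \Big) \chi_2(a) |a|^{2s_2}\, \mathrm{d}^\times a.
 \end{aligned}
\end{equation}
We recall from \cite[Theorem 8.8]{LPSZ} how it is normalised. The integrals converge for $\Re s_1 \gg 0$ and continue to rational functions of the $|\varpi|^{s_i}$. The fractional ideal of $\CC[|\varpi|^{\pm s_1}, |\varpi|^{\pm s_2}]$ which they generate is principal, with generator
\[ D = L(\pi, s_1 + s_2 - \tfrac12)\, L(\pi \times \chi_2^{-1}, s_1 - s_2 + \tfrac12). \]
If $\pi$, $\psi$ and the $\chi_i$ are unramified, then $Z = D$ for the normalised spherical data. Thus $\wZ = Z/D$ is a non-zero bilinear form for every $(s_1, s_2)$. Changes of variable in \eqref{eq:zeta} show that it transforms under $\Gamma$ by $\kappa$.

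\begin{theorem}\label{thm:local}
 Suppose that $\pi$ is tempered and $\Re s_1, \Re s_2 \le 0$. If $\pi$ is generic, then $\wZ$ induces an isomorphism $C(\cS, \cS) \cong \CC$. Otherwise $C(\cS, \cS) = 0$.
\end{theorem}

\begin{proof}
 By \eqref{eq:dual} and Lemma~\ref{lem:schwartz}, Corollary~\ref{cor:bound} applies with $e_i = \Re s_i$. So $\dim C(\cS, \cS) \le \dim \pi_{N, \psi} \le 1$, and in the generic case $\wZ \ne 0$.
\end{proof}

The next statement is needed only for $q = r_2$.

\begin{proposition}\label{prop:unram}
 In the setting of Theorem~\ref{thm:local}, suppose also that $\pi$ is unramified. Let $X_i \in \{\cS, \cS_0\}$, with $X_i = \cS$ unless $s_i = 0$. Then $C(X_1, X_2) \to C(\cS, \cS)$ is an isomorphism.
\end{proposition}

\begin{proof}
 By Lemma~\ref{lem:schwartz}, the parameter $e_i$ of $X_i(\chi_i, s_i)$ lies in $(-\infty, 0] \cup \{1\}$. No sum of two numbers in this set equals $\tfrac32$, the only Siegel exponent of $\pi$. So Corollary~\ref{cor:bound} and Theorem~\ref{thm:local} give
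 \[ \dim C(X_1, X_2) \le \dim \pi_{N, \psi} = \dim C(\cS, \cS), \]
 and it suffices to prove surjectivity.

 Enlarging one $X_i$ at a time, and using the symmetry between the factors, we are reduced to showing that $C(X_1, \cS/\cS_0) = 0$ when $s_2 = 0$. Now $\tau = (\cS/\cS_0)(\chi_2, 0)$ is a quotient of $\cS(\chi_2, 0)$, which has parameter $0$. Neither $e_1$ nor $1 + e_1$ equals $\tfrac32$, so Proposition~\ref{prop:key} applies. Since $N_2$ acts trivially on $\tau$, we have $\tau_{N_2, \psi^{-1}} = 0$, and the vanishing follows.
\end{proof}

\subsection{Adelic results}\label{ss:adelic}

Let $\Pif = \bigotimes'_\ell \Pi_\ell$ be an irreducible admissible representation of $G(\Af)$ with every $\Pi_\ell$ tempered, and with central character $\chi_1\chi_2$ for Dirichlet characters $\chi_i$. Let $\psi$ be the character of $\mathbf{A}/\QQ$ with $\psi_\infty(x) = e^{-2\pi i x}$. We take $s_i = -t_i/2$, with $t_i \ge 0$ as in \S\ref{ss:results}. The local characters $\kappa$ multiply to a character of $\Gamma(\Af)$, and we set
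\[ \cC = \big(\Pif \otimes \cS_{(0)}(\Af^4)\big)_{\Gamma(\Af), \kappa}. \]
If every $\Pi_\ell$ is generic, we realise $\Pif$ as $\cW(\Pif)$ and write $\wZ = \prod_\ell \wZ_\ell$.

\begin{proposition}\label{prop:adelic}
 If every $\Pi_\ell$ is generic, then $\wZ$ induces an isomorphism $\cC \cong \CC$. Otherwise $\cC = 0$.
\end{proposition}

\begin{proof}
 First replace $\cS_{(0)}(\Af^4)$ by the whole space $\cS(\Af^4)$. For a finite set of primes $S$, the image in the coinvariants of the vectors which are spherical outside $S$ is a quotient of $\bigotimes_{\ell \in S} C_\ell(\cS, \cS)$. These images increase with $S$ and exhaust the coinvariants. So Theorem~\ref{thm:local} shows that the coinvariants have dimension $\le 1$, and vanish if some $\Pi_\ell$ is non-generic. In the generic case $\wZ$ is a non-zero functional on them.

 It remains to show that the inclusion
 \begin{equation}\label{eq:inclusion}
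  \Pif \otimes \cS_{(0)}(\Af^4) \subseteq \Pif \otimes \cS(\Af^4)
 \end{equation}
 induces an isomorphism on coinvariants. We use an auxiliary prime, an idea of Harris and Scholl \cite{HS} which is also used in \cite{LZ}. Choose $\ell$ with $\Pi_\ell$ unramified. Write the Schwartz space of $(\Af^{(\ell)})^2$ as $\cS_0^{(\ell)} \oplus \CC\phi$, where $\cS_0^{(\ell)}$ is the subspace vanishing at $0$, and $\phi(0) = 1$. Then
 \[ \cS(\Af^2) = \big(\cS(\Ql^2) \otimes \cS_0^{(\ell)}\big) \oplus \big(\cS(\Ql^2) \otimes \phi\big), \]
 and the subspace of functions vanishing at $0$ is obtained by replacing the second summand with $\cS_0(\Ql^2) \otimes \phi$. Hence, as a map of $\Gamma(\Ql)$-representations, \eqref{eq:inclusion} is a direct sum of inclusions $\Pi_\ell \otimes X_1 \otimes X_2 \subseteq \Pi_\ell \otimes \cS \otimes \cS$ of the kind in Proposition~\ref{prop:unram}. It is therefore an isomorphism on $(\Gamma(\Ql), \kappa)$-coinvariants. Taking coinvariants for $\Gamma(\Af^{(\ell)})$ completes the proof.
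\end{proof}

\subsection{Fields of definition}\label{ss:fields}

Put $\Pif' = \Pif \otimes \|\nu\|^{-(r_1 + r_2)/2}$, and suppose that it has a model $\cM$ over a number field $E \subset \CC$ containing the values of the $\chi_i$. Since $t_1 + t_2 = r_1 + r_2 - 2q$, this twist replaces $\kappa$ with the $E$-valued character
\[ \kappa'(h, a_1, a_2) = \|\det h\|^{-q} \prod_{i = 1, 2} \chi_i(a_i)^{-1} \|a_i\|^{t_i}. \]
Coinvariants commute with extension of scalars, so $\cC_E = \big(\cM \otimes \cS_{(0)}(\Af^4, E)\big)_{\Gamma(\Af), \kappa'}$ satisfies $\cC_E \otimes_E \CC \cong \cC$.

Now suppose that every $\Pi_\ell$ is generic, and regard $\wZ$ as a form on $\cW(\Pif')$ by untwisting. For $\sigma \in \Aut(\CC/E)$, define $u \in \Zhat^\times$ by $\sigma(\psi(x)) = \psi(ux)$ for $x \in \Af$, and put
\[ d = \diag(u^3, u^2, u, 1) \in H(\Zhat), \qquad w^\sigma(g) = \sigma\big(w(d^{-1}g)\big), \qquad \uPhi^\sigma = \sigma \circ \uPhi. \]
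By uniqueness of Whittaker models, $w \mapsto w^\sigma$ preserves $\cW(\Pif')$, and its local analogue preserves each $\cW(\Pi'_\ell)$. The functions fixed by every $\sigma$ form an $E$-model $\cW(\Pif')_E$ of $\Pif'$ \cite[Definition 10.2]{LPSZ}. The following lemma is in \cite[\S 2.5]{LZ}; we carry out the verification indicated there.

\begin{lemma}\label{lem:rational}
 If $E$ contains the roots of unity of order the conductor of $\chi_2$, then $\wZ$ takes values in $E$ on $\cW(\Pif')_E \otimes \cS(\Af^4, E)$.
\end{lemma}

\begin{proof}
 We first work at one prime $\ell$, letting the $s_i$ vary and putting $Y_i = \ell^{-s_i - t_i/2}$. For $w \in \cW(\Pi'_\ell)$, the power of $|\det h|$ in \eqref{eq:zeta} becomes $q + \sum_i (s_i + t_i/2)$, so only integral powers of $\ell$ and the $Y_i$ occur. If $h$ has torus part $\diag(b_1, b_2, b_3, b_4)$ in the Iwasawa decomposition, then the $|b_i/b_{i+1}|$ are bounded above on the support of $w$, and $|b_4|$ is bounded above on the support of $\Phi_1((0, 1)h_1)$. So the integrand has compact support modulo $N_2 \times N_2$ on each level set of $|\det h|$. The inner integral in $J$ has compact support in $a \in F^\times$. Thus $Z(w, \uPhi)$ is a Laurent series in $Y_1$ over $\CC[Y_2^{\pm 1}]$ whose coefficients are finite sums, and we may apply $\sigma$ term by term.

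 We have $\sigma(w(h)) = w^\sigma(dh)$ and $(0, 1)(dh)_1 = (0, 1)h_1$. The substitution $(a, x) \mapsto (u^2 a, u^{-1}x)$ gives
 \[ \sigma\big(J(h_2, \Phi_2)\big) = \chi_{2}(u_\ell)^2\, J\big((dh)_2, \Phi_2^\sigma\big). \]
 Hence $\sigma(Z(w, \uPhi)) = \chi_2(u_\ell)^2 Z(w^\sigma, \uPhi^\sigma)$. It follows that $\sigma$ preserves the fractional ideal generated by the zeta integrals. It therefore fixes $D$, which is the only generator equal to $1$ at $Y_1 = 0$. Dividing by $D$, setting $Y_1 = Y_2 = 1$ and multiplying over $\ell$, we get $\sigma(\wZ(w, \uPhi)) = \chi_2(u)^2 \wZ(w^\sigma, \uPhi^\sigma)$. The hypothesis on $E$ gives $\chi_2(u) = 1$, and the lemma follows.
\end{proof}

\section{Application to the Euler system}

\subsection{Automorphic representations}

Let $\Pi$ be as in \S\ref{ss:results}, normalised so that its central character $\chi$ has finite order. It is of general type or of Yoshida type, and every $\Pi_\ell$ is tempered. The temperedness is a consequence of the transfer to $\GL_4$ \cite[Theorem 7.4.1]{GT} and the Ramanujan conjecture for regular algebraic, essentially self-dual cusp forms on $\GL_2$ and $\GL_4$, which follows by base change from \cite[Theorem 1.2]{Car}.

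The twist $\Pif'$ has a model $\cM$ over a number field $E$. Let $L$ be the completion of $E$ at a prime above $p$. Let $Y_G$ be the tower of Siegel threefolds, and $\cV$ the coefficient system of highest weight $(r_1, r_2)$ and central character $x \mapsto x^{r_1 + r_2}$. Following \cite[\S 3.3]{LZ}, we put
\[ V_\Pi = \Hom_{G(\Af)}\big(\cM_L,\ H^3_{\et, c}(Y_{G, \overline{\QQ}}, \cV)_L\big). \]
By Poincar\'e duality, the $(\Pif')^\vee$-isotypic part of $H^3_{\et}(Y_{G, \overline{\QQ}}, \cV^\vee(3))_L$ is $\cM_L^\vee \otimes V_\Pi^*$. The \emph{modular parametrisations} are the maps from this space to $V_\Pi^*$ given by contraction with a vector $m \in \cM_L$.

\subsection{The cohomology classes}

The Lemma--Eisenstein map of \cite[\S 8.3]{LSZ} is a map
\[ \LE^{[q,r]} : \cS_{(0)}(\Af^4, \QQ) \otimes \cH(G(\Af)) \to H^4_{\mathrm{mot}}\big(Y_G, \cV^\vee(3 - q)\big). \]
It is obtained by pushing forward from $H$ a product of Eisenstein classes of weights $t_1$ and $t_2$. Applying the \'etale realisation, the $(\Pif')^\vee$-part of the Abel--Jacobi map \cite[\S 10.3]{LSZ}, and contraction with $m$, we get a class
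\[ \big\langle m, \LE^{[q,r]}(\uPhi \otimes \xi) \big\rangle \in H^1(\QQ, V_\Pi^*(-q)). \]

We need two formal properties of the construction, which we state in the normalisation of \cite[\S 3.5]{LZ}. First, $\LE^{[q,r]}$ is equivariant for $G(\Af) \times H(\Af)$ \cite[\S\S 8.2--8.3]{LSZ}. By Frobenius reciprocity \cite[\S 3.9]{LSZ}, this says that the above class equals $z(\xi \cdot m, \uPhi)$ for a bilinear map $z$ on $\cM_L \times \cS_{(0)}(\Af^4, L)$ satisfying
\begin{equation}\label{eq:zH}
 z(hm, h\uPhi) = \|\det h\|^{-q}\, z(m, \uPhi) \qquad (h \in H(\Af)).
\end{equation}
Second, the Eisenstein symbol of weight $t$ is homogeneous of degree $-t$ under rational scalars \cite[\S 7.2]{LSZ}, so
\begin{equation}\label{eq:zQ}
 z\big(m, (a_1, a_2)\uPhi\big) = a_1^{-t_1} a_2^{-t_2}\, z(m, \uPhi) \qquad (a_1, a_2 \in \QQ_{>0}).
\end{equation}

\subsection{The universal class}

For a pair $\uchi$ of $E$-valued Dirichlet characters, let $\pr_{\uchi}$ be the projector onto the $\uchi^{-1}$-eigenspace for $\Zhat^\times \times \Zhat^\times$ in $\cS_{(0)}(\Af^4, L)$. Put $z_{\uchi}(m, \uPhi) = z(m, \pr_{\uchi} \uPhi)$.

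\begin{lemma}\label{lem:factor}
 If $\chi_1\chi_2 \ne \chi$, then $z_{\uchi} = 0$. If $\chi_1\chi_2 = \chi$, then $z_{\uchi}$ factors through $\cC_E \otimes_E L$.
\end{lemma}

\begin{proof}
 For the first claim, take $h$ to be a scalar in $\Zhat^\times$ in \eqref{eq:zH}. For the second, note that $\pr_{\uchi}$ commutes with $\Gamma(\Af)$. So $z_{\uchi}$ transforms by $\kappa'$ under $H(\Af)$ by \eqref{eq:zH}, under $(\QQ_{>0})^2$ by \eqref{eq:zQ}, and under $(\Zhat^\times)^2$ by construction. These subgroups generate $\Gamma(\Af)$, since $\Af^\times = \QQ_{>0} \times \Zhat^\times$.
\end{proof}

\begin{theorem}\label{thm:nongeneric}
 If some $\Pi_\ell$ is non-generic, then $z = 0$. Equivalently, the $(\Pif')^\vee$-isotypic part of the \'etale realisation of $\LE^{[q,r]}$ vanishes.
\end{theorem}

\begin{proof}
 After enlarging $E$, any given $\uPhi$ is a finite sum of functions $\pr_{\uchi}\uPhi$. Every $z_{\uchi}$ is zero, by Lemma~\ref{lem:factor} and Proposition~\ref{prop:adelic}.
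\end{proof}

Finally, suppose that every $\Pi_\ell$ is generic. Fix $\uchi$ with $\chi_1\chi_2 = \chi$, take $E$ as in Lemma~\ref{lem:rational}, and let $\cM = \cW(\Pif')_E$.

\begin{theorem}\label{thm:universal}
 There is a unique class $z^{[\Pi,q,r]}_{\can}(\uchi) \in H^1(\QQ, V_\Pi^*(-q))$ such that
 \[ z(w, \uPhi) = \wZ(w, \uPhi) \cdot z^{[\Pi,q,r]}_{\can}(\uchi) \]
 for all $w \in \cW(\Pif')_L$ and all $\uPhi$ in the $\uchi^{-1}$-eigenspace of $\cS_{(0)}(\Af^4, L)$. Consequently, for such $w$ and $\uPhi$ and for all $\xi$,
 \[ \big\langle w, \LE^{[q,r]}(\uPhi \otimes \xi) \big\rangle = \wZ(\xi \cdot w, \uPhi) \cdot z^{[\Pi,q,r]}_{\can}(\uchi). \]
\end{theorem}

\begin{proof}
 By Proposition~\ref{prop:adelic} and Lemma~\ref{lem:rational}, $\wZ$ is an isomorphism $\cC_E \cong E$. So Lemma~\ref{lem:factor} shows that $z_{\uchi}$ is the composite of $\wZ$ with a linear map $L \to H^1(\QQ, V_\Pi^*(-q))$. The required class is the image of $1$. It is unique because $\wZ(w, \uPhi) = \wZ(w, \pr_{\uchi}\uPhi)$, so that $\wZ$ is non-zero on the eigenspace.
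\end{proof}

\end{document}
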